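\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage[nonamelimits]{amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\providecommand\abs[1]{\lvert#1\rvert}
\providecommand\norm[1]{\lVert#1\rVert}
\providecommand\ip[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator\pr{\mathrm{Pr}}
\DeclareMathOperator\E{\mathrm{E}}
\DeclareMathOperator\poly{poly}
\DeclareMathOperator\val{val}

\def\eps{\varepsilon}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calX{\mathcal{X}}

\begin{document}

\title{On replacing common random bits by correlated sources:\\
an exponential gap for total functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob each hold a line in $\F_q^N$ and want to know whether the two lines meet. With common random bits, $O(\log q)$ bits of communication are enough in every dimension $N$. How much do they need if their random bits are only correlated? We show that for every positive amount of noise the answer is $\Omega(q)$ when $N$ is large, regardless of the number of random bits and rounds. An exponential gap is the largest possible, and it was previously known only for promise problems.

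The bound holds for every finite source without a common part and for Gaussian sources, and it becomes $\Omega(\sqrt q)$ for quantum communication. It follows from a general simulation theorem: A protocol that uses a noisy source to compare tuples with pairwise independent entries can be turned, at no cost in communication, into a protocol for set disjointness.
\end{abstract}

\section{Introduction}

Many efficient communication protocols begin with Alice and Bob choosing the same random hash function. Suppose that instead of a common random string they have only a correlated one, in which each of Bob's bits differs from Alice's with probability $\eps$. Bogdanov and Mossel~\cite{BM11} showed that without communicating they can agree on $k$ uniform bits with probability at most $2^{-k\eps/(1-\eps)}$. Agreeing with constant probability takes $\Omega(k)$ bits of communication~\cite{CGMS17,GR16}. So the parties cannot cheaply repair the source and then run their usual protocol. Can they do without the repair?

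Often they can. Bavarian, Gavinsky, and Ito~\cite{BGI14} showed that correlated bits suffice to test equality of arbitrarily long strings with constant communication. Ghazi, Kamath, and Sudan~\cite{GKS16} showed that for permutation-invariant functions noise increases communication at most polynomially, up to an additive term that is doubly logarithmic in the input length. In general, a $k$-bit protocol with common randomness can be replaced by a $2^{O(k)}$-bit protocol with correlated bits, whatever the input length. This was proved by Canonne, Guruswami, Meka, and Sudan~\cite{CGMS17} for one-way protocols and by Ghazi and Jayram~\cite{GJ18} for interactive ones. See~\cite{STW20} for a survey.

The exponential loss is necessary for a gap version of the inner product problem~\cite{CGMS17}. In the simultaneous message model there is also an exponential separation, again for a promise problem~\cite{BGI14}. To our knowledge, no superpolynomial separation was known for a total function. This left room for the possibility that correlated bits are nearly as good as common bits for every function that is defined on all inputs.

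We show that they are not, and that the failure already occurs for the most basic use of linear hashing. To decide whether two lines in $\F_q^N$ meet, Alice and Bob can project both lines to $\F_q^4$ by a common random linear map. This costs $O(\log q)$ bits. We prove that
\begin{center}
\em with any noise $\eps>0$, deciding whether two lines meet takes $\Omega(q)$ bits
\end{center}
once $N$ is large enough. The constant in this bound is absolute and does not deteriorate as $\eps \to 0$. In the same way, deciding whether the difference of two $k\times N$ matrices over $\F_2$ has full rank takes $O(k^2)$ bits with common randomness and $\Theta(2^k)$ bits with correlated randomness.

Nothing here is special to bit flips. G\'acs and K\"orner~\cite{GK73} and Witsenhausen~\cite{Wit75} showed that a finite source yields common random bits with vanishing error only if it has a common part. We obtain the same dichotomy for communication: If a finite source has a common part, then line intersection costs $O(\log q)$ bits, and otherwise it costs $\Omega(q)$ bits in high dimension. Quantum communication does not close the gap, as $\Omega(\sqrt q)$ qubits are still needed.

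The dimension has to be large for such a statement to hold. By Newman's theorem~\cite{New91}, private coins can replace common ones at an additive cost logarithmic in the input length, so $N$ must be at least exponential in $q$. Our proof needs $N$ to be triply exponential in $q$.

The reason for the lower bound is a new limitation of correlated sources. A random linear hash maps the $q$ points of a line to values that are pairwise independent and yet are all determined by two of them. This is why the hashed line has a short description. We show that no hash function that tolerates noise can behave like this. For a random line, after conditioning on an amount of information that does not depend on $N$, the hash values of its points are almost \emph{fully} independent (Claim~\ref{claim:indep}). The protocol must then treat the line as it would treat $q$ unrelated points, and we can use it to solve set disjointness.

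Our argument has several precedents. The lower bound of~\cite{CGMS17} also passes to Gaussian space and rests on set disjointness. It uses an invariance principle and the gap in the promise, and we use neither. That pairwise independence implies mutual independence is known for multiple Wiener integrals, both exactly~\cite{UZ89} and asymptotically~\cite{NR14}. Our conditioning procedure is an energy increment argument in the style of Tao's proof of the regularity lemma~\cite{Tao06}.

\paragraph{Notation} A \emph{source} is a pair of random variables $(U,V)$. Alice receives $u=(U_1,\dots,U_n)$ and Bob receives $v=(V_1,\dots,V_n)$, where the pairs $(U_i,V_i)$ are independent copies of $(U,V)$. The protocol may choose $n$ freely, and private coins are also free. A source has a \emph{common part} if some nonconstant function of $U$ almost surely equals a function of $V$. We call a source \emph{noisy} if it is finite-valued and has no common part, or if it is a pair of standard Gaussians with correlation $0<\rho<1$. A finite noisy source has maximal correlation less than $1$~\cite{Wit75}. Protocols err with probability at most $1/3$ on every input.

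We write $\omega$ for a standard Gaussian vector in $\R^n$. Norms are Euclidean for vectors and tensors, and are $L^2$ norms with respect to $\omega$ for functions on $\R^n$. Logarithms are to base $2$, $I(\cdot\,;\cdot)$ is mutual information, and statistical distance is half the $\ell_1$ distance.

\section{The lower bound}

Let $P$ be a finite set and let $\calX\subseteq P^m$ be a family of $m$-tuples. We say that $\calX$ is \emph{pairwise independent with entropy $H$} if it supports a random tuple $X=(X_1,\dots,X_m)$ whose entries are pairwise independent and satisfy $\pr[X_t=p]\le 2^{-H}$ for all $t$ and $p$. The example to keep in mind is the family of tuples $(a+tb)_{t\in\F_q}$ with $a,b\in\F_q^N$.

Alice's input is $x\in\calX$ and Bob's input is $y\in\calX$. We say that $x$ and $y$ \emph{match at $t$} if $x_t=y_t$, and that they are \emph{disjoint} if $x_s\ne y_t$ for all $s$ and $t$. A protocol \emph{detects matches} if it accepts pairs that match somewhere and rejects disjoint pairs.

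\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$, and for every noisy source there is a constant $C$, such that the following holds. Let $\calX$ be a family of $m$-tuples that is pairwise independent with entropy at least $2^{2^{2^{Cm}}}$. Then every protocol that detects matches on $\calX$ using this source communicates at least $cm$ bits. Every quantum protocol that does so without prior entanglement communicates at least $c\sqrt m$ qubits.
\end{theorem}

We derive this from a statement that does not refer to any model of communication. Let $\calA,\calB\subseteq[-1,1]^d$ be convex sets. A \emph{strategy} is a pair of maps $A(x,u)\in\calA$ and $B(y,v)\in\calB$. Its \emph{value} on the inputs $x,y$ is
\[ \val(x,y)=\E_{u,v}\ip{A(x,u),B(y,v)}. \]

\begin{theorem}
\label{thm:sim}
For every noisy source there is a polynomial $Q$ with the following property. Let $0<\delta<1$, and let $\calX$ be pairwise independent with entropy $H\ge 2^{2^{Q(m,d,1/\delta)}}$. For every strategy there are distributions $\mu_0,\mu_1,\dots,\mu_m$ on $\calX\times\calX$, and jointly distributed random maps $A^*$ and $B^*$ from subsets of $[m]$ to $\calA$ and $\calB$, such that:
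\begin{enumerate}
\item A pair drawn from $\mu_0$ is disjoint with probability at least $1-\delta$. For $t\in[m]$, a pair drawn from $\mu_t$ always matches at $t$.
\item If $S\cap T=\emptyset$, then $\E\ip{A^*(S),B^*(T)}$ is within $\delta$ of $\E_{\mu_0}\val(x,y)$.
\item If $S\cap T=\{t\}$, then $\E\ip{A^*(S),B^*(T)}$ is within $\delta$ of $\E_{\mu_t}\val(x,y)$.
\end{enumerate}
\end{theorem}

In the \emph{unique disjointness} problem, Alice and Bob hold sets $S,T\subseteq[m]$ with $\abs{S\cap T}\le1$ and must decide whether the sets intersect. For any constant error below $1/2$, even with common randomness, this takes $\Omega(m)$ bits~\cite{KS92,Raz92} or $\Omega(\sqrt m)$ qubits~\cite{Raz03}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a protocol that detects matches with $L\le m$ bits, and fix its protocol tree. Describe a way of playing for Alice by the vector that lists, for each accepting leaf, the probability that she follows the path to that leaf when Bob does. These vectors form a set $\calA\subseteq[0,1]^d$ with $d\le2^L$, which is convex because she has private coins. Define $\calB$ in the same way. The protocol is then a strategy whose value is its acceptance probability.

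The same is true of a quantum protocol with $L$ qubits. By the decomposition of Yao and Kremer~\cite{Yao93,Kre95}, once the order of the messages is fixed, the acceptance probability is the inner product of two vectors in $[-1,1]^d$ with $d=2^{O(L)}$. The first depends only on Alice's operations and the second only on Bob's. We let $\calA$ and $\calB$ be the convex hulls of these vectors. Every point of them can be played using private coins.

In both cases $Q(m,d,30)\le2^{Cm}$ for a suitable $C$, so Theorem~\ref{thm:sim} applies with $\delta=1/30$. Given $S$ and $T$, the parties sample $A^*$ and $B^*$ using common randomness and play $A^*(S)$ and $B^*(T)$. They accept with probability at least $2/3-\delta$ if $\abs{S\cap T}=1$, and at most $1/3+2\delta$ if $S\cap T=\emptyset$. This solves unique disjointness with error $2/5$ and communication $L$.
\end{proof}

The proof of Theorem~\ref{thm:sim} rests on three claims. The first two express the effect of noise as a smoothness property. Call a function $\phi\colon\R^n\to\R$ \emph{$\sigma$-smooth} if
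\[ \phi(\omega)=\E_\xi\Phi(\omega+\sigma\xi) \]
for some measurable $\Phi\colon\R^n\to[-1,1]$, where $\xi$ is a standard Gaussian vector. We always take $0<\sigma\le1$.

\begin{claim}
\label{claim:smooth}
\begin{enumerate}
\item[(a)] The $\sigma$-smooth functions form a convex set that contains the constant $1$, is closed under negation, and grows as $\sigma$ decreases.
\item[(b)] A product of $j$ functions that are $\sigma$-smooth is $\sigma/\sqrt j$-smooth.
\item[(c)] If $\phi$ is $\sigma$-smooth, then $\norm{\nabla^j\phi(\omega)}\le\sigma^{-j}\sqrt{j!}$ for all $j\ge0$ and all $\omega$.
\item[(d)] If $\phi$ is $\sigma$-smooth, then the part of its Hermite expansion above degree $D$ has norm at most $2^{-\sigma^2D/2}$.
\end{enumerate}
\end{claim}

\begin{claim}
\label{claim:gauss}
For every strategy that uses a noisy source and every $0<\delta<1$, there are maps $F\colon\calX\times\R^n\to\calA$ and $G\colon\calX\times\R^n\to\calB$ such that
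\[ \bigl|\val(x,y)-\E_\omega\ip{F(x,\omega),G(y,\omega)}\bigr|\le\delta \qquad\text{for all $x,y$}, \]
and all coordinates of $F(x,\cdot)$ and $G(y,\cdot)$ are $\sigma$-smooth. Here $1/\sigma=O(d/\delta)$, with a constant that depends only on the source.
\end{claim}

The third claim is the heart of the matter. Fix the pairwise independent tuple $X$. By \emph{side information} we mean a finite-valued random variable $\kappa$, jointly distributed with $X$, such that $(X,\kappa)$ is independent of $\omega$. A \emph{refinement} of $\kappa$ is side information $\kappa'$ that determines $\kappa$.

Suppose that for each $t\in[m]$, each $p\in P$ and each value of $\kappa$ we have a probability vector $(\psi_{t,z}(p,\kappa,\omega))_{z\in[\ell]}$ whose entries are $\sigma$-smooth in $\omega$. After $X$, $\omega$ and all side information have been chosen, draw $Z_1,\dots,Z_m\in[\ell]$ independently, with $Z_t=z$ having probability $\psi_{t,z}(X_t,\kappa,\omega)$. We call $Z=(Z_1,\dots,Z_m)$ a \emph{$\sigma$-smooth hash} of $X$ given $\kappa$.

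\begin{claim}
\label{claim:indep}
Let $Z$ be a $\sigma$-smooth hash of $X$ given $\kappa$, and let $0<\beta<1$. There is a refinement $\kappa'$ of $\kappa$ with
\[ I(X;\kappa')+1\le 2^{2^{\poly(m,\log\ell,1/\sigma,1/\beta)}}\cdot\bigl(I(X;\kappa)+1\bigr) \]
such that the following holds. Given $(\kappa',\omega)$, let $Z^*_1,\dots,Z^*_m$ be independent, with $Z^*_t$ having the conditional law of $Z_t$. Then $(\kappa',\omega,Z)$ and $(\kappa',\omega,Z^*)$ are within statistical distance $\beta$.
\end{claim}

The bound involves neither $n$ nor the size of $P$. Some conditioning is unavoidable, since the hash may be a fixed linear map that ignores $\omega$. Smoothness is needed too, since the claim fails for a linear map chosen at random according to $\omega$.

We now deduce the theorem. Claims~\ref{claim:smooth} and~\ref{claim:gauss} are proved after it, and Claim~\ref{claim:indep} in Section~\ref{sec:indep}.

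\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Take $F$ and $G$ from Claim~\ref{claim:gauss} with error $\delta/2$. Set $\beta=\delta/(16d)$ and $r=\lceil d/\beta^2\rceil$.

\medskip\noindent\emph{Choosing the side information.}
For side information $\kappa$ and $t\in[m]$, let
\[ F^\kappa_t=\E[F(X,\omega)\mid X_t,\kappa,\omega],\qquad G^\kappa_t=\E[G(X,\omega)\mid X_t,\kappa,\omega]. \]
For fixed $X_t$ and $\kappa$, the coordinates of these vectors are averages of $\sigma$-smooth functions, so they are $\sigma$-smooth. Define the energy of $\kappa$ as
\[ \mathcal E(\kappa)=\sum_{t=1}^m\E\bigl[\norm{F^\kappa_t}^2+\norm{G^\kappa_t}^2\bigr]\le2md. \]
Let $Z_t$ consist of $2dr$ independent random signs: for each coordinate of $F^\kappa_t$ and of $G^\kappa_t$, there are $r$ signs whose mean is that coordinate. By Claim~\ref{claim:smooth}(a) and~(b), $Z$ is a $\sigma/\sqrt{2dr}$-smooth hash of $X$ given $\kappa$, with $\log\ell=2dr$.

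Start with a constant $\kappa$, and apply Claim~\ref{claim:indep} to this hash to obtain $\kappa'$. If $\mathcal E(\kappa')>\mathcal E(\kappa)+\beta^2$, replace $\kappa$ by $\kappa'$, redefine $Z$ accordingly, and repeat. This happens at most $2md/\beta^2$ times. We end with $\kappa$, $Z$ and $\kappa'$ that satisfy the conclusion of Claim~\ref{claim:indep} and
\begin{equation}
\label{eqn:cost}
 I(X;\kappa')+1\le 2^{2^{\poly(m,d,1/\delta)}}.
\end{equation}
Since $F^\kappa_t$ is a conditional expectation of $F^{\kappa'}_t$, and likewise for $G$, the stopping condition gives
\begin{equation}
\label{eqn:stable}
 \E\norm{F^{\kappa'}_t-F^\kappa_t}^2\le\beta^2,\qquad \E\norm{G^{\kappa'}_t-G^\kappa_t}^2\le\beta^2 \qquad\text{for all $t$}.
\end{equation}

\medskip\noindent\emph{The distributions.}
Let $\mu_0$ be the law of $(X,Y)$, where $Y$ is a conditionally independent copy of $X$ given $\kappa'$. Let $\mu_t$ be the law of $(X,Y)$, where $Y$ is a conditionally independent copy of $X$ given $(X_t,\kappa')$. Pairs from $\mu_t$ match at $t$.

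Under $\mu_0$ we have $I(X_s;Y_t)\le I(X;\kappa')$. The event $X_s=Y_t$ would have probability at most $2^{-H}$ if $X_s$ and $Y_t$ were independent. Applying the data processing inequality for relative entropy to this event gives
\[ H\cdot\pr[X_s=Y_t]-1\le I(X;\kappa'). \]
By~(\ref{eqn:cost}) and a union bound over $s$ and $t$, the first conclusion holds for a suitable $Q$.

Write $W=(\kappa',\omega)$, and abbreviate $F(X,\omega)$ and $G(X,\omega)$ to $F$ and $G$. By Claim~\ref{claim:gauss},
\begin{align}
\label{eqn:no}
 \bigl|\E_{\mu_0}\val-\E\ip{\E[F\mid W],\E[G\mid W]}\bigr|&\le\delta/2,\\
\label{eqn:yes}
 \bigl|\E_{\mu_t}\val-\E\ip{F^{\kappa'}_t,G^{\kappa'}_t}\bigr|&\le\delta/2.
\end{align}

\medskip\noindent\emph{The simulation.}
Let
\[ \hat F(W,z)=\E[F\mid W,Z=z]\in\calA,\qquad \hat G(W,z)=\E[G\mid W,Z=z]\in\calB, \]
with arbitrary values in $\calA$ and $\calB$ when $z$ has conditional probability zero. Sample $W$, and then sample three conditionally independent copies $Z^*,Z^A,Z^B$ of the tuple $Z^*$ from Claim~\ref{claim:indep}. Given $S$, Alice forms the tuple $z$ that agrees with $Z^*$ on $S$ and with $Z^A$ elsewhere, and sets $A^*(S)=\hat F(W,z)$. Bob defines $B^*(T)$ in the same way from $Z^*$, $Z^B$ and $\hat G$.

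Let $J=S\cap T$ and suppose that $\abs J\le1$. Given $(W,Z^*_J)$, the tuples formed by Alice and Bob are independent, and each has the conditional law of $Z^*$. Hence $\E\ip{A^*(S),B^*(T)}=\E\ip{f^*,g^*}$, where
\[ f^*=\E[\hat F(W,Z^*)\mid W,Z^*_J],\qquad g^*=\E[\hat G(W,Z^*)\mid W,Z^*_J]. \]
We compare these with
\[ f=\E[F\mid W,Z_J]=\E[\hat F(W,Z)\mid W,Z_J],\qquad g=\E[G\mid W,Z_J]. \]
As $\abs J\le1$, the pairs $(W,Z_J)$ and $(W,Z^*_J)$ have the same law, so we may regard $f,f^*,g,g^*$ as functions on the same probability space. Fix a coordinate $i$ and let $\theta$ be the sign of $f^*_i-f_i$. By Claim~\ref{claim:indep},
\[ \E\abs{f^*_i-f_i}=\E[\theta(W,Z^*_J)\hat F_i(W,Z^*)]-\E[\theta(W,Z_J)\hat F_i(W,Z)]\le2\beta. \]
The same holds for $g$, and so
\begin{equation}
\label{eqn:sim}
 \bigl|\E\ip{A^*(S),B^*(T)}-\E\ip{f,g}\bigr|\le4d\beta.
\end{equation}
When $J=\emptyset$, this and~(\ref{eqn:no}) give the second conclusion.

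Now let $J=\{t\}$. Given $(X_t,W)$, the hash value $Z_t$ is independent of $X$, so $f=\E[F^{\kappa'}_t\mid W,Z_t]$. Thus $f$ is the best $L^2$ approximation to $F^{\kappa'}_t$ by a function of $(W,Z_t)$. One such function is obtained by averaging each group of $r$ signs in $Z_t$ that belongs to a coordinate of $F^\kappa_t$. It is within $\sqrt{d/r}\le\beta$ of $F^\kappa_t$ in $L^2$. By~(\ref{eqn:stable}), $f$ is therefore within $2\beta$ of $F^{\kappa'}_t$ in $L^2$. Similarly $g$ is within $2\beta$ of $G^{\kappa'}_t$. All four vectors have norm at most $\sqrt d$, so
\[ \bigl|\E\ip{f,g}-\E\ip{F^{\kappa'}_t,G^{\kappa'}_t}\bigr|\le4\sqrt d\,\beta. \]
Together with~(\ref{eqn:yes}) and~(\ref{eqn:sim}), this bounds the total error by $8d\beta+\delta/2=\delta$.
\end{proof}

For the remaining proofs we recall a standard form of the Hermite expansion (see, for example, \cite{Jan97}). If $\phi$ is bounded and has bounded derivatives of all orders, let
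\[ h_j(\phi)=\frac{1}{\sqrt{j!}}\,\E_\omega\nabla^j\phi(\omega). \]
This is a symmetric tensor in $(\R^n)^{\otimes j}$, and it represents the degree $j$ part of $\phi$. For two such functions,
\begin{equation}
\label{eqn:hermite}
 \E_\omega[\phi(\omega)\chi(\omega)]=\sum_{j\ge0}\ip{h_j(\phi),h_j(\chi)}.
\end{equation}

\begin{proof}[Proof of Claim~\ref{claim:smooth}]
Part (a) is immediate, since a Gaussian of variance $\sigma^2$ is a sum of two independent Gaussians of smaller variance.

For (b), write the product as $\E\prod_{i\le j}\Phi_i(\omega+\sigma\xi_i)$ with independent $\xi_i$. The average $\bar\xi$ of the $\xi_i$ is distributed as $\xi/\sqrt j$ and is independent of the differences $\xi_i-\bar\xi$. Averaging over these differences first leaves a function of $\omega+\sigma\bar\xi$ with values in $[-1,1]$.

For (c), fix $\omega$. By Gaussian integration by parts, $\sigma^j\nabla^j\phi(\omega)/\sqrt{j!}$ is the tensor that represents the degree $j$ part of the function $\xi\mapsto\Phi(\omega+\sigma\xi)$. This function has norm at most $1$.

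For (d), let $\rho=(1+\sigma^2)^{-1/2}$. Then $\phi(\omega)=\E\Phi\bigl((\rho\omega+\sqrt{1-\rho^2}\,\xi)/\rho\bigr)$, so $\phi$ is the image of a function of norm at most $1$ under the Gaussian noise operator with correlation $\rho$. This operator multiplies the degree $j$ part by $\rho^j$. Finally, $\rho\le2^{-\sigma^2/2}$ because $\sigma\le1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:gauss}]
For the Gaussian source we can write $u=\sqrt\rho\,(\omega+\sigma\xi)$ and $v=\sqrt\rho\,(\omega+\sigma\xi')$, where $\omega,\xi,\xi'$ are independent and $\sigma^2=(1-\rho)/\rho$. Then $F=\E_\xi A(x,u)$ and $G=\E_{\xi'}B(y,v)$ have the required properties, with no error. If $\sigma>1$ we replace it by $1$.

Now let $\nu$ be a finite noisy source with maximal correlation $\lambda<1$. Let its marginals be $\nu_1$ and $\nu_2$, with supports $\Sigma_1$ and $\Sigma_2$. We first replace $\nu$ by
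\[ \nu'=(1-\gamma)\nu+\gamma\,(\nu_1\times\nu_2),\qquad \gamma=(1-\lambda)\delta/d, \]
following the smoothing argument of~\cite{Mos10}. Let $f(u)$ and $g(v)$ be bounded by $1$, with Efron--Stein decompositions $f=\sum_{K\subseteq[n]}f_K$ and $g=\sum_{K\subseteq[n]}g_K$. Under $\nu$ we have~\cite[Section~2]{Mos10}
\[ \E[fg]=\sum_K\E[f_Kg_K],\qquad \abs{\E[f_Kg_K]}\le\lambda^{\abs K}\norm{f_K}_2\norm{g_K}_2. \]
Passing to $\nu'$ multiplies the term indexed by $K$ by $(1-\gamma)^{\abs K}$. Since $j\lambda^j\le1/(1-\lambda)$ for all $j$, Cauchy--Schwarz shows that $\E[fg]$ changes by at most $\gamma/(1-\lambda)$. Summing over the $d$ coordinates, $\val(x,y)$ changes by at most $\delta$.

It remains to produce $\nu'$ exactly from a Gaussian source. Let $\Sigma=\Sigma_1\times\Sigma_2$ and $\sigma=\min_{w\in\Sigma}\nu'(w)/\abs\Sigma$, so that $1/\sigma=O(d/\delta)$. Given a distribution $\pi$ on $\Sigma$, cut $\R$ into consecutive intervals, labelled by $\Sigma$ in a fixed order, whose measures under $N(0,1+\sigma^2)$ are given by $\pi$. Let $\omega,\xi,\xi'$ be independent standard normal variables. Alice outputs the first coordinate of the label of $\omega+\sigma\xi$, and Bob outputs the second coordinate of the label of $\omega+\sigma\xi'$. The joint law $\Psi(\pi)$ of their outputs is continuous in $\pi$.

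A given cut point separates $\omega+\sigma\xi$ from $\omega+\sigma\xi'$ with probability at most $\sigma\E\abs{\xi-\xi'}\le 2\sigma$ times the maximum of the normal density, which is less than $\sigma$. So the two labels differ with probability at most $\abs\Sigma\sigma=\min_w\nu'(w)$, and each entry of $\Psi(\pi)-\pi$ is at most this in absolute value. It follows that $\pi\mapsto\nu'+\pi-\Psi(\pi)$ maps the simplex of distributions on $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi(\pi)=\nu'$. We generate each of the $n$ samples in this way and define $F$ and $G$ by averaging over $\xi$ and $\xi'$ as before.
\end{proof}

\section{From pairwise to full independence}
\label{sec:indep}

We now prove Claim~\ref{claim:indep}. If the hash values are dependent, then the hash of one entry $X_t$ is correlated with a product of smooth functions of the other entries. We show that such a correlation survives, in a form that can be recorded as side information, when the other entries are resampled independently given $X_t$. Revealing the resampled entries and one more bit then tells us something new about the hash of $X_t$. Pairwise independence ensures that this reveals little about $X$.

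The resampling relies on the following inequality. It is free of dimension, and this is what makes our bounds independent of $n$.

\begin{claim}
\label{claim:decouple}
Let $V_1,\dots,V_m$ be Euclidean spaces, and let $h\in V_1\otimes\dots\otimes V_m$ have norm at most $1$. Let $w_i\in V_i$ be random vectors of norm at most $1$ with an arbitrary joint law. Let $w'_1,\dots,w'_m$ be independent, with $w'_i$ distributed as $w_i$. Then for every $\alpha>0$,
\[ \E\abs{\ip{h,w_1\otimes\dots\otimes w_m}}\le m\sqrt\alpha+\alpha^{-m/2}\bigl(\E\ip{h,w'_1\otimes\dots\otimes w'_m}^2\bigr)^{1/2}. \]
\end{claim}

\begin{claim}
\label{claim:increment}
Let $Y,Y_1,\dots,Y_m,\kappa$ be finite-valued random variables, jointly independent of $\omega$. Let $\phi=\phi(Y,\kappa,\cdot)$ and $\chi_i=\chi_i(Y_i,\kappa,\cdot)$ be $\sigma$-smooth functions, and suppose that
\[ \E[\phi(\omega)\chi_1(\omega)\cdots\chi_m(\omega)]\ge\tau>0. \]
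Then there is a finite-valued $\kappa'$ that determines $\kappa$, is generated from $(Y,\kappa)$ using fresh randomness, and satisfies
\[ I(Y;\kappa'\mid\kappa)\le1+\sum_{i=1}^mI(Y;Y_i\mid\kappa)
\qquad\text{and}\qquad
\E\bigl\lVert\E[\phi\mid\kappa']\bigr\rVert^2\ge\eta, \]
where $\eta=2^{-\poly(m,1/\sigma,\log(1/\tau))}$.
\end{claim}

Here and below, $\E[\phi\mid\kappa']$ is the function on $\R^n$ obtained by averaging $\phi$ over $Y$ given $\kappa'$.

\begin{proof}[Proof of Claim~\ref{claim:indep}]
Write $\psi_{t,z}$ for the random function $\psi_{t,z}(X_t,\kappa,\cdot)$. For a refinement $\kappa'$ of $\kappa$, let $\bar\psi_{t,z}=\E[\psi_{t,z}\mid\kappa']$, and consider the potential
\[ \sum_{t=1}^m\sum_{z\in[\ell]}\E\norm{\bar\psi_{t,z}}^2\le m. \]
No term decreases when $\kappa'$ is refined. We start with $\kappa'=\kappa$, and show how to increase the potential whenever the conclusion fails.

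Fix $(z_1,\dots,z_m)\in[\ell]^m$ and abbreviate $\psi_t=\psi_{t,z_t}$. Given $(\kappa',\omega)$, the probabilities that $Z$ and $Z^*$ take this value are $\E[\prod_t\psi_t\mid\kappa']$ and $\prod_t\bar\psi_t$, evaluated at $\omega$. Their difference telescopes:
\[ \E\Bigl[\prod_t\psi_t\Bigm|\kappa'\Bigr]-\prod_t\bar\psi_t=2\sum_{t=1}^m e_t\prod_{s>t}\bar\psi_s, \]
where
\[ e_t=\E\Bigl[\phi_t\prod_{s<t}\psi_s\Bigm|\kappa'\Bigr],\qquad \phi_t=\tfrac12(\psi_t-\bar\psi_t). \]
If the statistical distance exceeds $\beta$, then $\E\abs{e_t(\omega)}\ge\beta/(m\ell^m)$ for some $(z_1,\dots,z_m)$ and some $t$. In that case
\[ \E\Bigl[\phi_t(\omega)\,e_t(\omega)\prod_{s<t}\psi_s(\omega)\Bigr]=\E[e_t(\omega)^2]\ge\Bigl(\frac{\beta}{m\ell^m}\Bigr)^2. \]

By Claim~\ref{claim:smooth}, every factor on the left is $\sigma/\sqrt m$-smooth. Apart from $\kappa'$, the factor $\phi_t$ depends only on $X_t$, the factor $\psi_s$ depends only on $X_s$, and $e_t$ depends on nothing else. We apply Claim~\ref{claim:increment} with $\kappa'$ in the role of $\kappa$ and with $Y=X_t$. We take $Y_s=X_s$ for $s<t$, take the other $Y_i$ to be constant, and pad the product with factors equal to $1$. We obtain a refinement $\kappa''$ of $\kappa'$ for which
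\[ \E\bigl\lVert\E[\psi_t\mid\kappa'']\bigr\rVert^2-\E\norm{\bar\psi_t}^2=4\E\bigl\lVert\E[\phi_t\mid\kappa'']\bigr\rVert^2\ge\eta, \]
where $\eta=2^{-\poly(m,\log\ell,1/\sigma,1/\beta)}$. So the potential grows by at least $\eta$.

To bound the information in $\kappa''$, we use the independence of $X_s$ and $X_t$ for $s\ne t$:
\[ I(X_t;X_s\mid\kappa')\le I(X_t;X_s,\kappa')=I(X_t;\kappa'\mid X_s)\le I(X;\kappa'). \]
Since $\kappa''$ is generated from $(X_t,\kappa')$,
\[ I(X;\kappa'')=I(X;\kappa')+I(X_t;\kappa''\mid\kappa')\le m\,I(X;\kappa')+1. \]
We replace $\kappa'$ by $\kappa''$ and repeat. Each step multiplies $I(X;\kappa')+1$ by at most $2m$, and there are at most $m/\eta$ steps.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:decouple}]
Let $M_i=\E[w_iw_i^{\mathsf T}]$, and let $\Pi_i$ be the orthogonal projection onto the eigenvectors of $M_i$ with eigenvalue greater than $\alpha$. We replace $w_i$ by $\Pi_iw_i$, one index at a time.

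View $h$ as a matrix $h_{(i)}$ whose rows are indexed by $V_i$. The other vectors have norm at most $1$, so the $i$th replacement changes the inner product by at most $\norm{h_{(i)}^{\mathsf T}(1-\Pi_i)w_i}$. The second moment of this quantity is
\[ \operatorname{tr}\bigl(h_{(i)}^{\mathsf T}(1-\Pi_i)M_i(1-\Pi_i)h_{(i)}\bigr)\le\alpha\norm h^2\le\alpha. \]
So the $m$ replacements together cost at most $m\sqrt\alpha$ in expectation. After them, the inner product is at most $\norm{(\Pi_1\otimes\dots\otimes\Pi_m)h}$ in absolute value. Since $M_i\succeq\alpha\Pi_i$,
\[ \alpha^m\norm{(\Pi_1\otimes\dots\otimes\Pi_m)h}^2\le\ip{h,(M_1\otimes\dots\otimes M_m)h}=\E\ip{h,w'_1\otimes\dots\otimes w'_m}^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:increment}]
Let $\chi=\chi_1\cdots\chi_m$ and $D=\lceil2\sigma^{-2}\log(2/\tau)\rceil$. By Claim~\ref{claim:smooth}(d), the part of $\phi$ above degree $D$ has norm at most $\tau/2$. As $\abs\chi\le1$, identity~(\ref{eqn:hermite}) gives
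\begin{equation}
\label{eqn:low}
 \sum_{j=0}^D\frac1{\sqrt{j!}}\,\E\ip{h_j(\phi),\nabla^j\chi(\omega)}\ge\frac\tau2.
\end{equation}
By the product rule, $\nabla^j\chi$ is a sum of $m^j$ tensors, one for each way of assigning the $j$ derivatives to the factors. Since $h_j(\phi)$ is symmetric, an assignment that gives $j_i$ derivatives to $\chi_i$ contributes to~(\ref{eqn:low}) the term
\[ \sigma^{-j}\sqrt{\frac{j_1!\cdots j_m!}{j!}}\;\E\ip{h_j(\phi),w_1\otimes\dots\otimes w_m},
\qquad\text{where } w_i=\frac{\sigma^{j_i}}{\sqrt{j_i!}}\,\nabla^{j_i}\chi_i(\omega). \]
There are at most $(D+1)m^D$ terms, and each coefficient is at most $\sigma^{-D}$. So for one of them, with $h=h_j(\phi)$,
\[ \E\abs{\ip{h,w_1\otimes\dots\otimes w_m}}\ge\tau_1,\qquad \tau_1=\frac{\tau\sigma^D}{2(D+1)m^D}. \]
The tensor $h$ is a function of $(Y,\kappa)$, and $\norm h\le\norm\phi\le1$. The vector $w_i$ is a function of $(Y_i,\kappa,\omega)$, and $\norm{w_i}\le1$ by Claim~\ref{claim:smooth}(c).

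Given $(Y,\kappa)$, draw $Y'_1,\dots,Y'_m$ independently, with $Y'_i$ having the conditional law of $Y_i$. Let $\omega_1,\dots,\omega_m$ be fresh independent Gaussian vectors, and put
\[ w'=w_1(Y'_1,\kappa,\omega_1)\otimes\dots\otimes w_m(Y'_m,\kappa,\omega_m). \]
Apply Claim~\ref{claim:decouple} conditionally on $(Y,\kappa)$ with $\alpha=(\tau_1/2m)^2$, and average using Jensen's inequality. This gives
\[ \E\ip{h,w'}^2\ge\alpha^m\tau_1^2/4\ge\alpha^{m+1}. \]
Fix values of $\omega_1,\dots,\omega_m$ for which this inequality still holds. Then $w'$ is a function of $\kappa$ and $Y'=(Y'_1,\dots,Y'_m)$.

Finally, given $(Y,\kappa,Y')$, draw a random sign $\zeta$ with mean $\ip{h,w'}\in[-1,1]$, and set $\kappa'=(\kappa,Y',\zeta)$. The vector $\zeta w'$ is determined by $\kappa'$ and has norm at most $1$. Therefore
\[ \alpha^{m+1}\le\E\ip{h,\zeta w'}=\E\ip{\E[h\mid\kappa'],\zeta w'}\le\bigl(\E\norm{\E[h\mid\kappa']}^2\bigr)^{1/2}. \]
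Now $\E[h\mid\kappa']=h_j(\E[\phi\mid\kappa'])$, and its norm is at most that of $\E[\phi\mid\kappa']$. So we can take $\eta=\alpha^{2m+2}$, which has the required form. Because the $Y'_i$ are independent given $(Y,\kappa)$,
\[ I(Y;\kappa'\mid\kappa)\le1+I(Y;Y'\mid\kappa)\le1+\sum_iI(Y;Y'_i\mid\kappa)=1+\sum_iI(Y;Y_i\mid\kappa). \qedhere \]
\end{proof}

\section{Two total functions}

In \emph{line intersection}, each party holds a pair $a,b\in\F_q^N$, which describes the line $\{a+tb\colon t\in\F_q\}$ (a single point if $b=0$). They must decide whether their lines have a point in common. In \emph{singularity}, each party holds a $k\times N$ matrix over $\F_q$, and they must decide whether the difference of the matrices has rank less than $k$. Neither problem has a promise.

\begin{theorem}
\label{thm:total}
Fix a noisy source, and let $c$ and $C$ be as in Theorem~\ref{thm:main}. Let $m=q$ for line intersection and $m=(q^k-1)/(q-1)$ for singularity.
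\begin{enumerate}
\item With common randomness, for every $N$, line intersection can be solved with $8\lceil\log q\rceil+1$ bits and singularity with $k(k+2)\lceil\log q\rceil+1$ bits.
\item With the source, for $N\ge2^{2^{2^{Cm}}}$, each problem requires $cm$ bits or $c\sqrt m$ qubits.
\item With the source, for every $N$, singularity can be solved with $O(m)$ bits provided that $U$ and $V$ are not independent. The constant depends only on the source.
\end{enumerate}
\end{theorem}

\begin{proof}
To a line we associate the tuple $(a+tb)_{t\in\F_q}$. To a matrix $M$ we associate the tuple $(e^{\mathsf T}M)_e$, where $e$ ranges over one nonzero vector from each one-dimensional subspace of $\F_q^k$. The difference of two matrices has rank less than $k$ exactly when their tuples match somewhere.

For part 1, the parties choose a common uniformly random linear map on $\F_q^N$. Alice sends the image of her input, and Bob announces the answer for the two images. They never err on positive instances. For lines they map to $\F_q^4$. If the lines do not meet, each of the at most $q^2$ differences of points is sent to zero with probability $q^{-4}$, so the error is at most $1/4$. For matrices they map the rows to $\F_q^{k+2}$, and the error is at most $mq^{-k-2}\le1/4$.

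For part 2, take a uniformly random input. Any two entries of its tuple are independent and uniform in $\F_q^N$, so both families are pairwise independent with entropy $N\log q\ge N$. A protocol for either problem detects matches, and Theorem~\ref{thm:main} applies.

For part 3 we use an equality test as in~\cite{BGI14}. Choose Boolean functions $f$ and $g$ such that $f(U)$ and $g(V)$ have nonzero covariance, and reserve one sample for each point of $\F_q^N$. To compare her point $p$ with Bob's point $p'$, Alice sends $f(U_p)$. The mean of $f(U_p)g(V_{p'})$ takes one value if $p=p'$ and a different value otherwise. So a constant number of repetitions with fresh samples tests equality with error $1/10$. The OR of $m$ bits can be computed from $O(m)$ independent noisy queries of this kind~\cite{FRPU94}.
\end{proof}

If a finite source has a common part, then its samples give both parties the same sequence of independent nonconstant random variables. From these they can generate common random bits to any accuracy and use part 1. This proves the dichotomy stated in the introduction.

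Theorem~\ref{thm:total} also has a consequence in which noise does not appear. Fix any problem, total or partial, that can be solved with constant communication using common randomness, such as equality or Hamming distance with a constant relative gap. By the simulation of~\cite{CGMS17,GJ18}, correlated bits suffice to answer a query to this problem with error $1/(3q)$ using $O(\log q)$ bits. Hence, for large $N$, a deterministic protocol with an oracle for this problem needs $\Omega(q/\log q)$ queries to solve line intersection.

\section{Conclusion}

Correlated bits cannot stand in for common bits, even when the function to be computed is total and the noise is arbitrarily small. The exponential overhead of the known general simulation is necessary for a problem as simple as intersecting two lines. More generally, in the presence of noise, finding a match between pairwise independent tuples of high entropy is at least as hard as unique disjointness, whatever algebraic structure the tuples have.

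Three questions remain open. The first is the dimension at which the gap appears. We need $N$ to be triply exponential in $q$, while Newman's theorem rules out only dimensions below a single exponential. The second is whether noisy entanglement, studied recently in~\cite{KL26}, is subject to the same limitation. Our proof conditions on the source, and so it does not apply there. The third is whether the amount of noise matters, that is, whether the communication needed at two different positive noise rates below $1/2$ is always polynomially related.

\end{document}
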